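# Bounded Algebraic Series and the Weighted Form of Ginsburg's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginsburg's problem asks for an algorithm that decides whether a bounded semilinear language is context-free. It is at least as hard as Hilbert's tenth problem over the rationals (Cadilhac 2026). We solve the corresponding problem for context-free grammars with weights in a field or in the integers.

Our first main result characterizes the algebraic series with support in $a_1^*\cdots a_k^*$ over an arbitrary field. They are exactly the fractions whose denominator splits into factors in two variables and whose numerator lies in the ideal of every two *crossing* factors. In particular, this describes the bounded languages of GF(2)-grammars, for which necessary conditions were known (Makarov 2021). Our second main result is an algorithm that decides whether a bounded semilinear language has a grammar with weights in $\mathbb Q$, in $\mathbb Z$ or in a given finite field, and constructs such a grammar if one exists.

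## 1. Introduction

For bounded languages, that is, subsets of $w_1^*\cdots w_k^*$, context-freeness has a geometric description. Ginsburg and Spanier [10] showed that a subset of $a_1^*\cdots a_k^*$ is context-free if and only if its exponent vectors form a finite union of stratified linear sets. Ginsburg and Ullian [11] gave the counterpart for unambiguous grammars. These descriptions do not provide a test. The problem of deciding whether a given semilinear set has such a decomposition dates from 1966 [9, 10], and Cadilhac [3] recently reduced Hilbert's tenth problem over $\mathbb Q$ to it.

Grammars with weights define the algebraic series of Chomsky and Schützenberger [4]; see [14, 19] for background. Weights in the two-element field give the GF(2)-grammars of Bakinova et al. [1], and weights $\pm1$ give the signed grammars of Eğecioğlu and Nagy [6]. An unambiguous language has an algebraic characteristic series over every commutative ring. A proof that a series is not algebraic is therefore also a proof of inherent ambiguity.

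Makarov [16] used this observation to settle the inherent ambiguity of $\{a^nb^mc^\ell\mid n\ne m\text{ or }m\ne\ell\}$. He showed that the series of a bounded GF(2)-language has a denominator whose factors involve only two variables each. Already for two letters, a gap remained between this necessary condition and his sufficient one. Koechlin [13] derived two necessary conditions for unambiguity from the theorem of Ginsburg and Ullian. One restricts the irreducible factors of the denominator, and the other concerns factors whose variables interlace.

In this paper we show that conditions of these two kinds, suitably formulated, are sufficient as well as necessary for algebraicity. Our first main result (Theorem 9) is an exact description of the algebraic series supported by $a_1^*\cdots a_k^*$, for every $k$ and every field. For a rational function it amounts to a factorization followed by polynomial divisions (Theorem 11). Our second main result (Theorem 14) is that the weighted form of Ginsburg's problem is decidable over $\mathbb Q$, over $\mathbb Z$ and over finite fields. We also show that for rational functions with integer coefficients and a denominator of constant term 1, rational weights can always be replaced by integer weights.

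The difficulty lies in the proof of sufficiency. Each pair of crossing factors can be separated by a partial fraction decomposition, but a grammar needs one decomposition that separates all pairs at once. There are $\binom k2$ factors in only $k$ variables, so they are far from independent. We overcome this with two estimates. The number of independent factors at a common zero is at least the rank of the graph that they form. The length of a free resolution of the ideal describing the crossings is bounded in terms of the same rank.

Section 2 fixes notation and states the results that we quote. Section 3 expresses bounded algebraic series as sums of fractions with non-crossing denominators. Section 4 proves the two estimates and deduces an identity of ideals. Section 5 contains the characterization, and Section 6 treats rational series, integer weights and the decision problem.

## 2. Preliminaries

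Throughout, $S$ is a commutative ring and $K$ is a field.

A *proper system* over an alphabet $\Sigma$ consists of equations $y_t=p_t$, one for each variable $y_t$ in a finite set $Y$. Here $p_t$ is a noncommutative polynomial over $S$ with support in $(\Sigma\cup Y)^+\setminus Y$. Such a system has a unique solution whose components have constant term 0. A series in $S\langle\langle\Sigma^*\rangle\rangle$ is *$S$-algebraic* if it is a constant plus a component of such a solution. These are the series of context-free grammars with weights in $S$.

We use the following standard facts [14, 19]. Algebraic series are closed under linear combinations, products, and inversion of series with invertible constant term. They are also effectively closed under non-erasing morphisms, inverses of non-erasing morphisms, and restriction to a regular language. The defining system may be taken in Chomsky normal form, where each monomial is a letter or a product of two variables. It may also be taken in Greibach normal form, where each monomial begins with a letter.

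Fix $k\ge2$ and call the words of $a_1^*\cdots a_k^*$ *sorted*. We identify a series supported by sorted words with the commutative series $f\in S[[x]]=S[[x_1,\dots,x_k]]$ that has the same coefficients. We call $f$ algebraic if this noncommutative series is algebraic. If $f$ involves only $x_1,\dots,x_m$ and $g$ involves only $x_m,\dots,x_k$, then the commutative product $fg$ agrees with the noncommutative one.

A *chord* is a two-element subset of $\{1,\dots,k\}$, and $E$ is the set of all chords. For $i<l<j<m$, the chords $\{i,j\}$ and $\{l,m\}$ *cross*. A set of chords is *non-crossing* if no two of its members cross. The *rank* $\operatorname{rk}U$ of $U\subseteq E$ is the largest size of a forest contained in the graph $U$. Two crossing chords and any third chord form a forest. Hence

$$\text{a set that properly contains a crossing pair has rank at least }3. \tag{1}$$

Let $A_i\subseteq S[[x_i]]$ be the ring of $S$-algebraic series in the single letter $a_i$. Let $R\subseteq S[[x]]$ be the subring generated by $A_1,\dots,A_k$. For $e=\{i,j\}$, let $R_e$ be the subring generated by $A_i$ and $A_j$.

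**Lemma 1.** *Let $S=K$. Then $A_i$ is a directed union of local rings $B_i\supseteq K[x_i]$ with maximal ideal $x_iB_i$, each of which is a localization of a finitely generated $K$-algebra. Moreover, $F_i=A_i[1/x_i]$ is an algebraic field extension of $K(x_i)$.*

*Proof.* Let $\sigma=(\sigma_1,\dots,\sigma_n)$, $n\ge0$, be the solution of a system in Greibach normal form over the letter $a_i$. Put
$$B_i=\{u/v\mid u,v\in K[x_i,\sigma],\ v(0)\ne0\}\subseteq A_i .$$
Systems can be united, so these rings form a directed family with union $A_i$. The equations give $\sigma_t\in x_iK[x_i,\sigma]$. Thus the elements of $B_i$ with constant term 0 form the ideal $x_iB_i$, and all other elements are units. It follows that $F_i$ is a field.

The Jacobian matrix of the polynomials $y_t-p_t$ with respect to the $y_t$, evaluated at $\sigma$, is the identity modulo $x_i$. It is therefore invertible. By the Jacobian criterion [15, Ch. VIII, §5], the $\sigma_t$ are algebraic over $K(x_i)$. ∎

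For every commutative $K$-algebra $C$, the natural map $C\otimes_KK[[x_i]]\to C[[x_i]]$ is injective, as one sees by choosing a basis of $C$. Over a field we thus have $R=A_1\otimes\cdots\otimes A_k$.

We need three results on a Noetherian local ring $C$ with maximal ideal $\mathfrak m$; see [2] for the terminology.

- *Krull's intersection theorem.* Every ideal $I$ satisfies $\bigcap_n(I+\mathfrak m^n)=I$.
- *The Auslander–Buchsbaum formula* [2]. A nonzero finitely generated module $M$ of finite projective dimension satisfies $\operatorname{pd}M+\operatorname{depth}M=\operatorname{depth}C$.
- *The acyclicity lemma* of Peskine and Szpiro [18]. Let $0\to L_\ell\to\cdots\to L_0$ be a complex of finitely generated free modules with $\ell\le\operatorname{depth}C$. If its homology modules in positive degrees have finite length, then they are zero.

## 3. Non-Crossing Denominators

For $G\subseteq E$, let $R_G\subseteq S[[x]]$ be the ring of all fractions
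$$P\Big/\prod_{e\in G}D_e,\qquad P\in R,\quad D_e\in R_e,\quad D_e(0)=1 .$$
The next theorem is a weighted counterpart of the theorem of Ginsburg and Spanier. The use of linear systems in the second half of its proof follows Makarov [16].

**Theorem 2.** *A series $f\in S[[x]]$ is algebraic if and only if it is a finite sum of elements of rings $R_G$ with $G$ non-crossing.*

*Proof.* For the "if" part, let $G$ be a non-crossing set of chords with endpoints in $[i,j]$, and let $\alpha_l\in A_l$. We show by induction on $j-i+|G|$ that
$$z=\alpha_i\cdots\alpha_j\Big/\prod_{e\in G}D_e$$
is algebraic. This is clear if $G$ is empty.

Suppose that $e=\{i,j\}\in G$. Then $g=zD_e$ is algebraic by induction. Write $D_e=1-\sum_t\beta_t\gamma_t$ with $\beta_t\in A_i$ and $\gamma_t\in A_j$, where for each $t$ at least one of $\beta_t,\gamma_t$ has constant term 0. Then
$$z=g+\sum_t\beta_t\,z\,\gamma_t$$
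holds also as an equation of noncommutative series.

Write each of $g,\beta_t,\gamma_t$ as a constant plus a variable of a proper system, and introduce a new variable for $z-g(0)$. In the resulting equation there is no constant term, and the new variable occurs only in monomials of length at least 2. Replace each monomial that consists of one old variable by the right-hand side of that variable. We obtain a proper system, and by uniqueness of its solution $z$ is algebraic.

Suppose now that $G$ is nonempty and $\{i,j\}\notin G$. Let $m$ be the largest neighbour of $i$ in $G$, or $m=i+1$ if there is none. Then $i<m<j$. Since $G$ is non-crossing, each of its chords lies in $[i,m]$ or in $[m,j]$. Thus $z$ is the product of a series in $x_i,\dots,x_m$ and a series in $x_m,\dots,x_j$, both algebraic by induction.

For the "only if" part, take a system in Chomsky normal form that has $f-f(0)$ as a component of its solution. For a component $\sigma$ and $i\le j$, let $\sigma[i,j]$ be the restriction of $\sigma$ to the sorted words that begin with $a_i$ and end with $a_j$. We claim that $\sigma[i,j]$ is a sum of elements of rings $R_G$ with $G$ non-crossing and contained in $[i,j]$. This suffices, because $f-f(0)$ is a sum of such restrictions.

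We have $\sigma[i,i]\in A_i$. For $i<j$, a term $c\,\sigma'\sigma''$ in the equation for $\sigma$ contributes
$$c\sum_{i\le m\le m'\le j}\sigma'[i,m]\,\sigma''[m',j]$$
to $\sigma[i,j]$. The summands with $m'=i$ or $m=j$ are linear in the series with index $[i,j]$. Their coefficients lie in $A_i$ or $A_j$ and have constant term 0. In every other summand both intervals are shorter than $[i,j]$.

Hence the vector $v$ of all $\sigma[i,j]$ satisfies $(1-M)v=b$, where $M$ is a matrix over $R_{\{i,j\}}$ with constant term 0. By induction, the entries of $b$ are sums of elements of rings $R_{G'\cup G''}$, with $G'$ non-crossing in $[i,m]$, $G''$ non-crossing in $[m',j]$, and $m\le m'$. The set $G'\cup G''\cup\{\{i,j\}\}$ is non-crossing, and $\det(1-M)\in R_{\{i,j\}}$ has constant term 1. Cramer's rule proves the claim. ∎

## 4. Ideals of Crossing Chords

We first study the crossings with an indeterminate in place of each denominator.

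For $U\subseteq E$, put $T_U=\mathbb Z[y_e\mid e\in U]$, and write $y_V=\prod_{e\in V}y_e$. Let $I_U\subseteq T_U$ be the ideal generated by the monomials $y_{U\setminus G}$, where $G\subseteq U$ is non-crossing. Let $\rho(U)$ be the least length of a resolution of $I_U$ by finitely generated free $T_U$-modules. If $U$ is non-crossing, then $I_U=T_U$ and $\rho(U)=0$.

The next proof starts from the usual recursion by deletion and link for ideals of graphs, cf. [5]. The point is to control this recursion by the rank.

**Lemma 3.** *For every $U\subseteq E$, we have $\rho(U)\le\max\{1,\operatorname{rk}U-2\}$.*

*Proof.* We use induction on $|U|$ and may assume that $U$ contains crossing chords $e,e'$. If $U=\{e,e'\}$, then $I_U=(y_e,y_{e'})$ and $\rho(U)=1$. So let $|U|\ge3$. By (1), $\operatorname{rk}U\ge3$.

Let $N$ be the set of chords of $U$ that cross $e$, and put $L=U\setminus(N\cup\{e\})$. Extend all ideals to $T_U$, which does not lengthen their resolutions. Distinguishing whether a non-crossing set contains $e$, we get
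$$I_U=y_eI_{U\setminus\{e\}}+y_NI_L,\qquad y_NI_L\subseteq I_{U\setminus\{e\}} .$$
The indeterminate $y_e$ does not occur in the generators of $y_NI_L$. The two summands therefore intersect in $y_ey_NI_L$, and there is an exact sequence
$$0\to I_L\to I_{U\setminus\{e\}}\oplus I_L\to I_U\to0 .$$
Its mapping cone gives $\rho(U)\le\max\{\rho(U\setminus\{e\}),\,\rho(L)+1\}$. The first entry is at most $\operatorname{rk}U-2$ by induction. It remains to prove
$$\rho(L)\le\operatorname{rk}U-3. \tag{2}$$

Let $e=\{i,j\}$ with $i<j$. Split $L$ into the set $L_1$ of chords contained in $[i,j]$ and the set $L_2$ of chords contained in $[1,i]\cup[j,k]$. No chord of $L_1$ crosses a chord of $L_2$, so $I_L=I_{L_1}\otimes_{\mathbb Z}I_{L_2}$. All modules involved are free abelian groups, so we may tensor their resolutions over $\mathbb Z$. This gives $\rho(L)\le\rho(L_1)+\rho(L_2)$.

Put $r_s=\operatorname{rk}(L_s\cup\{e\})$ for $s=1,2$. We claim that
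$$L_s\ne\emptyset\quad\text{implies}\quad\rho(L_s)\le r_s-2 .$$
Indeed, if $L_s$ is non-crossing, then $\rho(L_s)=0$ and $r_s\ge2$. Otherwise $r_s\ge3$ by (1), and the induction hypothesis applies.

There are three cases.

- Both $L_1$ and $L_2$ are nonempty. Choose a maximal forest through $e$ in each $L_s\cup\{e\}$. The two forests share only the chord $e$ and its endpoints, so their union is a forest. Hence $\operatorname{rk}U\ge r_1+r_2-1$, and $\rho(L)\le r_1+r_2-4\le\operatorname{rk}U-3$.
- Exactly one $L_s$ is nonempty. The chord $e'$ has an endpoint strictly on the other side of $e$. Hence $\operatorname{rk}U\ge r_s+1$, and $\rho(L)\le r_s-2\le\operatorname{rk}U-3$.
- $L$ is empty. Then $\rho(L)=0\le\operatorname{rk}U-3$.

This proves (2). ∎

We now substitute denominators for the indeterminates. For the rest of this section we work in one of two settings:

- $S=K$, and each $B_i$ is one of the rings constructed in Lemma 1;
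- $S=\mathbb Z$, and $B_i=\{u/v\mid u,v\in\mathbb Z[x_i],\ v(0)=1\}$.

In both settings, the elements of $B_i$ with constant term 1 are units. Moreover, $C\otimes_SB_j\to C[[x_j]]$ is injective for every commutative $S$-algebra $C$. For $S=\mathbb Z$ this holds because $C\otimes B_j$ is a localization of $C[x_j]$ at polynomials that are invertible in $C[[x_j]]$. Thus $B=B_1\otimes_S\cdots\otimes_SB_k$ is a subring of $R$. It is Noetherian, being a localization of a finitely generated $S$-algebra.

For each chord $e=\{i,j\}$, fix $D_e\in B_i\otimes B_j$ with constant term 1. For a prime ideal $\mathfrak p$ of $B$, put $U(\mathfrak p)=\{e\mid D_e\in\mathfrak p\}$.

**Lemma 4.** *For every prime ideal $\mathfrak p$ of $B$, we have $\operatorname{depth}B_{\mathfrak p}\ge\operatorname{rk}U(\mathfrak p)$.*

*Proof.* Take a maximal forest in $U(\mathfrak p)$. List its chords $e_1,\dots,e_r$ so that each $e_t$ has an endpoint that lies on no earlier chord. Fix $t$, and let $e_t=\{i,j\}$ with $j$ such an endpoint. Then
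$$B/(D_{e_1},\dots,D_{e_{t-1}})=C\otimes B_j\subseteq C[[x_j]],$$
where $C$ is a quotient of $\bigotimes_{l\ne j}B_l$.

The coefficient of $x_j^0$ in $D_{e_t}$ is an element of $B_i$ with constant term 1, hence a unit. So $D_{e_t}$ is invertible in $C[[x_j]]$, and it is a non-zero-divisor in $C\otimes B_j$. Therefore $D_{e_1},\dots,D_{e_r}$ is a regular sequence in the maximal ideal of $B_{\mathfrak p}$. ∎

The two lemmas combine to give the simultaneous partial fraction decomposition.

**Theorem 5.** *In the ring $B$,*
$$\bigcap_{e,e'\text{ cross}}(D_e,D_{e'})\;=\;\sum_{G\text{ non-crossing}}\Big(\prod_{e\notin G}D_e\Big)B .$$

*Proof.* Write $T=T_E$ and $I=I_E$, and map $T$ to $B$ by $y_e\mapsto D_e$. The right-hand side is $J=IB$. It is contained in the left-hand side, since a non-crossing set omits a member of each crossing pair.

Let $\mathfrak p$ be a prime ideal of $B$, and put $U=U(\mathfrak p)$. The map $T\to B_{\mathfrak p}$ factors through $T'=T[y_e^{-1}\mid e\notin U]$. This ring is flat over $T$ and over $T_U$, and $IT'=I_UT'$. Hence
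$$\operatorname{Tor}^T_t(T/I,B)_{\mathfrak p}\cong\operatorname{Tor}^{T_U}_t(T_U/I_U,B_{\mathfrak p})\qquad(t\ge0). \tag{3}$$
If $U$ is non-crossing, these modules vanish. Otherwise they are the homology of a complex of finitely generated free $B_{\mathfrak p}$-modules of length $\rho(U)+1$. In that case $\operatorname{rk}U\ge2$, and Lemmas 3 and 4 give
$$\rho(U)+1\le\max\{2,\operatorname{rk}U-1\}\le\operatorname{rk}U\le\operatorname{depth}B_{\mathfrak p}. \tag{4}$$

We first show that $H=\bigoplus_{t\ge1}\operatorname{Tor}_t^T(T/I,B)$ is zero. By Lemma 3, $H$ is a finitely generated $B$-module. If $H\ne0$, choose $\mathfrak p$ minimal in its support. Then $H_{\mathfrak p}$ is nonzero and of finite length. By (4) and the acyclicity lemma, $H_{\mathfrak p}=0$, a contradiction.

Now let $\mathfrak p$ be an associated prime of $B/J$. Then $(B/J)_{\mathfrak p}$ is nonzero, so $U$ contains a crossing pair $e,e'$. Since $H=0$, the complex above is a free resolution of $(B/J)_{\mathfrak p}$. This module has depth 0. The Auslander–Buchsbaum formula therefore yields $\operatorname{depth}B_{\mathfrak p}\le\rho(U)+1$, and equality holds throughout (4). This forces $\operatorname{rk}U=2$. By (1), $U=\{e,e'\}$, and thus $J_{\mathfrak p}=(D_e,D_{e'})B_{\mathfrak p}$.

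An element of the left-hand side therefore lies in $J_{\mathfrak p}$ for every associated prime $\mathfrak p$ of $B/J$. Hence it lies in $J$. ∎

**Example 6.** The identity depends on each $D_e$ involving only the variables of $e$. Let $k=5$. Assign 1 to the sides of the pentagon, and assign five pairwise non-proportional linear forms of $\mathbb Q[s,t]$ to its diagonals. The left-hand side becomes $(s,t)$. The right-hand side lies in $(s,t)^3$, because a non-crossing set contains at most two diagonals.

## 5. The Crossing Criterion

In this section $S=K$. Put
$$\Phi=F_1\otimes\cdots\otimes F_k=R[1/(x_1\cdots x_k)],$$
and put $\Phi_e=F_i\otimes F_j$ for $e=\{i,j\}$. These rings are subrings of the fraction field of $K[[x]]$.

A *chord representation* of $f\in K[[x]]$ is an equation
$$f=P\Big/\prod_{e\in E}W_e,\qquad P\in\Phi,\quad 0\ne W_e\in\Phi_e .$$
The $W_e$ may vanish at the origin. The representation satisfies the *crossing condition* if
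$$P\in W_e\Phi+W_{e'}\Phi\qquad\text{whenever $e$ and $e'$ cross.}$$

By Lemma 1, the domain $\Phi_e$ is integral over $K(x_i)\otimes K(x_j)$. So $W_e$ divides a nonzero polynomial in $x_i,x_j$. Consequently, a series with a chord representation has one in which all $W_e$ are polynomials. After multiplying by monomials we may also assume $P\in R$.

**Lemma 7.** *If one chord representation of $f$ satisfies the crossing condition, then all of them do.*

*Proof.* Any two representations can be compared with the one whose denominators are the products of theirs. It therefore suffices to compare $P/\prod W_h$ with $P'/\prod W'_h$, where $W'_h=W_hV_h$, $P'=P\prod_hV_h$ and $0\ne V_h\in\Phi_h$.

Let $e$ and $e'$ cross. They are disjoint, so
$$N=\Phi/(W_e,W_{e'})=(\Phi_e/W_e\Phi_e)\otimes(\Phi_{e'}/W_{e'}\Phi_{e'})\otimes\bigotimes_{l\notin e\cup e'}F_l .$$
Define $N'$ in the same way from $W'_e$ and $W'_{e'}$. Since $\Phi_e$ and $\Phi_{e'}$ are domains, multiplication by $V_eV_{e'}$ is a tensor product over $K$ of injective maps. It is thus an injection $N\to N'$.

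Let $h=\{l,m\}$ be any other chord. The indices $l$ and $m$ belong to different tensor factors of $N$, and these factors are vector spaces over $F_l$ and $F_m$. Hence $N$ is a free module over the domain $\Phi_h$, and $V_h$ acts injectively on $N$.

Altogether, multiplication by $\prod_hV_h$ is an injection $N\to N'$. It sends the class of $P$ to the class of $P'$, so one class is zero exactly when the other is. ∎

The next lemma removes denominators that vanish at the origin.

**Lemma 8.** *If $f\in K[[x]]$ has a chord representation, then $f\in R_E$.*

*Proof.* We may assume $f\prod_eW_e\in R$ with $0\ne W_e\in R_e$. We replace the $W_e$ one at a time, using the following claim.

*Claim.* If $g\in K[[x]]$, $0\ne W\in R_e$ and $gW\in R$, then $gD\in R$ for some $D\in R_e$ with constant term 1.

Let $e=\{i,j\}$. Write $gW=\sum_tP_tu_t$, where $P_t\in R_e$ and the $u_t\in\bigotimes_{l\notin e}A_l$ are linearly independent over $K$. Choose functionals $\lambda_t$ dual to the $u_t$, each a finite linear combination of coefficient extractions in the variables $x_l$, $l\notin e$. They extend to $K[[x_i,x_j]]$-linear maps $K[[x]]\to K[[x_i,x_j]]$. Applying them gives $P_t=\lambda_t(g)W$.

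Choose $B_i,B_j$ as in Lemma 1 such that $B_i\otimes B_j$ contains $W$ and all $P_t$. Let $C$ be the localization of $B_i\otimes B_j$ at the elements with nonzero constant term. It is a Noetherian local ring with maximal ideal $\mathfrak m=(x_i,x_j)C$. Every element of $C$ is congruent modulo $\mathfrak m^n$ to a polynomial of degree less than $n$. Hence $\mathfrak m^n$ consists of exactly those elements of $C$ that have order at least $n$ as power series.

Truncating $\lambda_t(g)$ now shows that $P_t\in WC+\mathfrak m^n$ for all $n$. By Krull's theorem, $P_t\in WC$. Choose a common denominator $D$ with constant term 1 for the elements $P_t/W$ of $C$. Then $gD=\sum_t(DP_t/W)u_t\in R$, as claimed. ∎

We can now prove the first main result.

**Theorem 9.** *Let $K$ be a field. For $f\in K[[x_1,\dots,x_k]]$, the following are equivalent:*

*(i) $f$ is $K$-algebraic;*

*(ii) some chord representation of $f$ satisfies the crossing condition;*

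*(iii) $f$ has a chord representation, and every chord representation of $f$ satisfies the crossing condition.*

*Proof.* (i)⇒(ii). Write $f$ as a sum according to Theorem 2. Let $W_e$ be the product of all denominators attached to $e$ in this sum. Over the common denominator $\prod_eW_e$, a summand from $R_G$ has a numerator divisible by $\prod_{e\notin G}W_e$. Each $G$ omits a member of every crossing pair, so the crossing condition holds.

(ii)⇒(iii). This is Lemma 7.

(iii)⇒(i). By Lemma 8, $f=P/\prod_eD_e$ with $P\in R$, $D_e\in R_e$ and $D_e(0)=1$. This representation satisfies the crossing condition. By Lemma 1, we can choose $B_1,\dots,B_k$ and a monomial $\mu$ such that

- $P\in B$, and $D_{\{i,j\}}\in B_i\otimes B_j$ for all chords;
- $\mu P\in(D_e,D_{e'})B$ for all crossing pairs $e,e'$.

We may cancel $\mu$. Indeed, for $e=\{i,j\}$, the element $D_e$ is congruent modulo $x_i$ to a unit of $B_j$. So $x_i$ is invertible modulo $D_e$, and the same argument applies to the other three indices in $e\cup e'$. For $l\notin e\cup e'$, the variable $x_l$ acts injectively on the tensor factor $B_l$ of $B/(D_e,D_{e'})$.

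Thus $P\in(D_e,D_{e'})B$ for all crossing pairs. By Theorem 5, there are $P_G\in B$ with
$$P=\sum_{G\text{ non-crossing}}P_G\prod_{e\notin G}D_e,\qquad\text{and hence}\qquad f=\sum_{G\text{ non-crossing}}\frac{P_G}{\prod_{e\in G}D_e}.$$
By Theorem 2, $f$ is algebraic. ∎

For at most three letters no chords cross, and we obtain the following.

**Corollary 10.** *For $k\le3$, a series $f\in K[[x]]$ is algebraic if and only if $f\prod_eW_e\in R$ for some nonzero polynomials $W_{\{i,j\}}\in K[x_i,x_j]$.*

For $K=\mathbb F_2$, the ring $A_i$ consists of all power series that are algebraic over $\mathbb F_2(x_i)$ [16, 17]. Corollary 10 therefore shows that Makarov's necessary conditions for subsets of $a^*b^*$ and $a^*b^*c^*$ are also sufficient.

## 6. Rational Series and Semilinear Languages

For rational functions, the crossing condition can be checked in the polynomial ring. Conditions (a) and (b) below are modelled on Koechlin's two criteria for inherent ambiguity [13].

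**Theorem 11.** *Let $f=P/D$ with coprime $P,D\in K[x]$ and $D(0)\ne0$. For each chord $e$, let $D_e$ be the product, with multiplicities, of the irreducible factors of $D$ in which exactly the two variables of $e$ occur. Then $f$ is $K$-algebraic if and only if*

*(a) every irreducible factor of $D$ involves at most two variables, and*

*(b) $P\in(D_e,D_{e'})K[x]$ whenever $e$ and $e'$ cross.*

*Proof.* Put $\Lambda=K(x_1)\otimes\cdots\otimes K(x_k)$. This ring arises from $K[x]$ by inverting all nonzero univariate polynomials. Choose $K(x_i)$-linear retractions $F_i\to K(x_i)$. Their tensor product is a $\Lambda$-linear retraction $\pi\colon\Phi\to\Lambda$.

Suppose that $f$ is algebraic. By Theorem 9, it has a chord representation with polynomial denominators $W_e$. Thus $P\prod_eW_e\in D\Phi$. Applying $\pi$, we find that $D$ divides $uP\prod_eW_e$ in $K[x]$ for some product $u$ of nonzero univariate polynomials. Since $P$ and $D$ are coprime, (a) follows.

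Now assume (a). Then $D=D_0\prod_eD_e$, where $D_0$ is a product of univariate polynomials, and $(P/D_0)/\prod_eD_e$ is a chord representation of $f$. By Theorem 9, $f$ is algebraic if and only if $P\in(D_e,D_{e'})\Phi$ for all crossing pairs. Clearly (b) implies this.

Conversely, let $P\in(D_e,D_{e'})\Phi$. Applying $\pi$ gives $uP\in(D_e,D_{e'})K[x]$ with $u$ as above. For $e=\{i,j\}$, the polynomial $D_e$ has no nonconstant univariate factor. So nonzero polynomials in $x_i$ alone or in $x_j$ alone act injectively on $K[x_i,x_j]/(D_e)$, and likewise for $e'$. The ring $K[x]/(D_e,D_{e'})$ is the tensor product of these two quotients and a polynomial ring. Hence $u$ acts injectively on it, and (b) follows. ∎

**Example 12.** Let $k=4$. The language defined by $n_1+n_2=n_3+n_4$ has the series
$$\frac{1-x_1x_2x_3x_4}{(1-x_1x_3)(1-x_1x_4)(1-x_2x_3)(1-x_2x_4)} .$$
The only crossing pair is $\{1,3\},\{2,4\}$. The numerator equals $(1-x_1x_3)+x_1x_3(1-x_2x_4)$, so (b) holds.

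The language defined by "$n_1\ne n_3$ or $n_2\ne n_4$", considered in [13], has the series
$$\frac1{\prod_i(1-x_i)}-\frac1{(1-x_1x_3)(1-x_2x_4)} .$$
Its numerator is congruent to $-\prod_i(1-x_i)\not\equiv0$ modulo $(1-x_1x_3,\,1-x_2x_4)$. This series is not algebraic over any field.

We turn to integer weights.

**Theorem 13.** *Let $f=P/D$ with $P,D\in\mathbb Z[x]$ and $D(0)=1$. Then $f$ is $\mathbb Z$-algebraic if and only if it is $\mathbb Q$-algebraic.*

*Proof.* One direction is trivial, so let $f$ be $\mathbb Q$-algebraic. Every factor of $D$ in $\mathbb Z[x]$ has constant term $\pm1$. After cancelling, we may assume that $P$ and $D$ are coprime in $\mathbb Z[x]$, and hence in $\mathbb Q[x]$.

By Theorem 11 and Gauss's lemma, $D=D_0\prod_eD_e$, where all factors have integer coefficients and constant term 1, and $D_0$ is a product of univariate polynomials. Moreover, $P\in(D_e,D_{e'})\mathbb Q[x]$ for all crossing pairs.

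Each $D_{\{i,j\}}$ is primitive, so $\mathbb Z[x_i,x_j]/(D_{\{i,j\}})$ is a torsion-free abelian group. Tensor products of torsion-free abelian groups are torsion-free. Hence $\mathbb Z[x]/(D_e,D_{e'})$ is torsion-free for crossing $e,e'$, and $P\in(D_e,D_{e'})\mathbb Z[x]$.

Now apply Theorem 5 with $S=\mathbb Z$. Since $D_0$ is a unit of $B$, it expresses $f$ as a sum of elements of rings $R_G$ with $G$ non-crossing. By Theorem 2, $f$ is $\mathbb Z$-algebraic. ∎

Let $w_1,\dots,w_k$ be nonempty words. A language $L\subseteq w_1^*\cdots w_k^*$ is *bounded semilinear* if
$$X=\{n\in\mathbb N^k\mid w_1^{n_1}\cdots w_k^{n_k}\in L\}$$
is semilinear. It is presented by the words $w_i$ and the set $X$. By Parikh's theorem, such a presentation can be computed for every context-free subset of $w_1^*\cdots w_k^*$. Our second main result is the following.

**Theorem 14.** *Let $S$ be $\mathbb Q$, $\mathbb Z$ or a finite field. It is decidable whether the characteristic series of a given bounded semilinear language is $S$-algebraic. If it is, a grammar with weights in $S$ can be constructed.*

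*Proof.* We first pass to distinct letters, as in [16] for GF(2)-grammars. Let $h$ be the morphism $a_i\mapsto w_i$, and put $f=\sum_{n\in X}x^n$. The series $f$ arises from the characteristic series of $L$ by applying $h^{-1}$ and restricting to sorted words.

Conversely, Eilenberg's cross-section theorem [7] effectively provides a regular set of sorted words that $h$ maps bijectively onto $w_1^*\cdots w_k^*$. Restricting $f$ to this set and applying $h$ gives the characteristic series of $L$. Thus one series is $S$-algebraic if and only if the other is, and grammars can be translated in both directions.

The set $X$ is effectively a finite disjoint union of linear sets with linearly independent periods [8, 12]. We can therefore compute $f=P/D$ with $P\in\mathbb Z[x]$ and $D$ a product of polynomials $1-x^p$, $p\ne0$.

If $S$ is a field, reduce this fraction over $S$, factor its denominator, and test conditions (a) and (b) of Theorem 11. For (b), the polynomials $D_e$ and $D_{e'}$ have disjoint sets of variables. They form a Gröbner basis, so membership is decided by division. For $S=\mathbb Z$, Theorem 13 reduces the question to $S=\mathbb Q$.

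Suppose that the answer is positive. Normalize the $D_e$ to have constant term 1, and apply Theorem 5 with each $B_i$ a localization of $S[x_i]$. It yields an identity
$$uP=\sum_{G\text{ non-crossing}}P_G\prod_{e\notin G}D_e,$$
where $P_G\in S[x]$ and $u$ is a product of univariate polynomials with constant term 1. Such an identity can be found by exhaustive search. The first half of the proof of Theorem 2 converts it into a proper system for $f$. ∎

**Example 15.** The answer can depend on the characteristic. Consider the GF(2)-language from [1] that consists of the words $a_1^{n_1}a_2^{n_2}a_3^{n_3}$ satisfying exactly one of $n_1=n_2$ and $n_2=n_3$. Its series is
$$\frac1{(1-x_1x_2)(1-x_3)}+\frac1{(1-x_1)(1-x_2x_3)}-\frac2{1-x_1x_2x_3}.$$
By Theorem 11, it is $K$-algebraic exactly when $K$ has characteristic 2. In the other direction, Theorem 13 shows that a bounded semilinear language with a $\mathbb Q$-algebraic characteristic series has a grammar over every commutative ring.

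## 7. Discussion

Over a field, only two things prevent a power series from being the series of a grammar on $a_1^*\cdots a_k^*$. It may have no chord representation, or it may have a joint pole along two crossing chords. No further obstruction arises from three or more chords, because the resolutions in Lemma 3 are always short enough.

This also determines the reach of one method for proving inherent ambiguity. For a bounded context-free language and a given finite field or $\mathbb Q$, Theorem 14 decides whether inherent ambiguity follows from non-algebraicity of the characteristic series. If the test is passed, the language has a weighted grammar over that field, and a proof of inherent ambiguity has to use more than algebraicity.

The grammars that we construct may need cancellation. Our results therefore decide neither Ginsburg's original problem nor inherent ambiguity itself. Together with Cadilhac's reduction, they show that the known arithmetic difficulty of Ginsburg's problem disappears once weights can be subtracted. We have proved the passage from rational to integer weights only for rational functions, and we leave open whether it holds for all bounded algebraic series with integer coefficients.
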